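\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcommand{\thistheoremname}{}
\newtheorem*{generic*}{\thistheoremname}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\sVect}{\mathbf{sVect}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\End}{\mathbf{End}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Pt}{\mathbf{Pt}}
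\newcommand{\ND}{\mathbf{ND}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\BZ}{\mathrm{B}\mathbb{Z}/2}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\colim}{colim}

\title{On \'Etale Algebras in Arbitrary\\ Braided Fusion 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the connected \'etale algebras in an arbitrary braided fusion 2-category, which may be fermionic, degenerate, or not a Drinfeld center. They correspond to a morphism of finite crossed modules, an action of a supergroup on a slightly degenerate braided fusion category, and a trivialization of a single relative supercohomology class. This extends Xu's classification for $\mathscr{Z}_1(\mathbf{2Vect}^\pi_G)$. We compute the local modules, determine which braided fusion 2-categories contain a Lagrangian algebra, and deduce the characterization of Drinfeld centers expected by D\'ecoppet and Yu.
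\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

A commutative separable algebra in a braided fusion category is called \'etale \cite{DMNO}. Connected \'etale algebras describe the ways in which the anyons of a (2+1)D topological order can condense. The condensed phase is the category of local modules, and the algebras for which it is trivial, called Lagrangian, describe gapped boundaries. Complete lists of connected \'etale algebras exist only for special families, such as the centers of pointed fusion categories \cite{DS}.

The same notions make sense in a braided fusion 2-category \cite{DX}, where they describe the condensation of strings in (3+1)D. Every braided fusion category is already a connected \'etale algebra in $\mathbf{2Vect}$. The most one can ask for is therefore a classification in terms of braided fusion 1-categories, finite groups and cohomology. Xu obtained one for 4D Dijkgraaf-Witten theories.

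\begin{Theorem}[\cite{Xu}]\label{thm:Xu}
Connected \'etale algebras in $\mathscr{Z}_1(\mathbf{2Vect}^\pi_G)$ are parametrized by subgroups $N\trianglelefteq H\le G$, a braided fusion category $\mathcal{C}$ with an $H$-action, and a $\pi$-twisted factorization of the induced 4-group morphism $H\to\mathbf{BrPic}(\Mod(\mathcal{C}))$ through $H/N$. The Lagrangian ones are those with $N=H$ and $\mathcal{C}$ non-degenerate.
\end{Theorem}

For trivial $\pi$ and $\mathcal{C}=\Vect$, Wen expressed these data through group cohomology \cite{Wen}; see also \cite{BGH} for a physical treatment. The braided graded extensions of Davydov and Nikshych \cite{DN} are the connected \'etale algebras in $\mathbf{2Vect}_E$ for an Abelian group $E$. The classification of fusion 2-categories \cite{DHJ} is closely related to the Lagrangian case for Drinfeld centers. To our knowledge, no classification of all connected \'etale algebras was available for general fermionic Drinfeld centers, for non-degenerate braided fusion 2-categories that are not centers, or for general degenerate ones.

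In this paper we remove every hypothesis on the ambient 2-category. Let $\fB$ be any braided fusion 2-category. The endomorphisms of its unit form a symmetric fusion category $\Rep(G,z)$, where $z\in G$ is central, $z^2=1$, and $z=1$ is allowed. Theorem \ref{thm:Presentation} presents $\fB$ by a finite crossed module $\partial:E\to G$ and a cocycle $\omega$ with class in $\SH^5(E\to G)$. Here $\SH^n(E\to G)$ is the $z$-twisted supercohomology of the classifying space of the crossed module, relative to $\rB G$.

\renewcommand{\thistheoremname}{Theorem \ref{thm:Main}}
\begin{generic*}
The 2-groupoid of connected \'etale algebras in $\fB$ is equivalent to the 2-groupoid of the following data, taken up to conjugation by $G$:
\begin{enumerate}
\item A finite supergroup $(K,z)$ and a homomorphism $\rho:K\to G$ preserving $z$,
\item A $\rho(K)$-stable subgroup $N$ of $E$ and a $K$-equivariant homomorphism $\partial':N\to K$ with $\rho\,\partial'=\partial|_N$,
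\item A slightly degenerate braided fusion category $\cA$ with an action of $(K,z)$,
\item A trivialization of $\rho^*\omega+\delta(\cA)$, where $\delta(\cA)$ is the anomaly of the action.
\end{enumerate}
Given the first three items, the last exists if and only if one class in $\SH^5(N\to K)$ vanishes. Its homotopy classes then form a torsor over $\SH^4(N\to K)$.
\end{generic*}

The group $K$ need not embed in $G$. This removes the Brauer-Picard 4-group from the answer, so the description is more explicit than Theorem \ref{thm:Xu} even for $\mathscr{Z}_1(\mathbf{2Vect}^\pi_G)$; see Example \ref{exmp:DW}. We compute the local modules in Theorem \ref{thm:Local}, with the following consequences.

\renewcommand{\thistheoremname}{Corollary \ref{cor:Lagrangian}}
\begin{generic*}
A connected \'etale algebra in $\fB$ is Lagrangian if and only if $\partial$ is injective and $\partial'$ is bijective.
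\end{generic*}

If $\partial$ is injective and $z\in\partial E$, let $\varsigma$ be the class of the restriction of $\omega$ to the crossed submodule $\langle z\rangle\to\langle z\rangle$. It is zero when $z=1$.

\renewcommand{\thistheoremname}{Theorem \ref{thm:Centers}}
\begin{generic*}
A braided fusion 2-category contains a Lagrangian algebra if and only if $\partial$ is injective, $z\in\partial E$ and $\varsigma=0$. It is the Drinfeld center of a fusion 2-category if and only if it is non-degenerate and $\varsigma=0$.
\end{generic*}

The last criterion is stated as an expectation by D\'ecoppet and Yu \cite[Section 3]{DY}. Its bosonic case is known \cite{JF1}.

The proof deloops twice, in the spirit of \cite{GJF,KZZZ}. The double delooping of $\fB$ turns out to be a category of twisted local systems on a finite 2-type, an \'etale algebra becomes a pointed object of this category, and we recover the data from a space of points of that object. Several ideas are taken from earlier work. The reduction to strongly fusion 2-categories is that of \cite{JF1,D4}. Families of Witt classes and the use of $\BZ$-equivariance for fermions come from \cite{DHJ}, and our data are a twisted, relative form of the Delphic squares defined there. Braided fusion 2-categories have been parametrized by de-equivariantization in \cite{DY,KPY}. Theorem \ref{thm:Presentation} is a variant of that parametrization, which we prove because we need the double delooping itself.

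Some technical lemmas on local systems are proved in Appendix \ref{sec:Appendix}.

\section{Preliminaries}

The ground field $\Bbbk$ is algebraically closed of characteristic $0$, and $\cV$ denotes either $\Vect$ or $\sVect$. As in \cite{DHJ}, we use $\infty$-categories. Limits, quotients and fixed points are homotopy coherent, and ``braided'' means $\mathbb{E}_2$. An \textit{inclusion} of spaces is an equivalence onto a union of components. We do not record the side on which an algebra acts; changing sides replaces algebras by their opposites and cocycles by their negatives.

\medskip
\noindent\textit{Delooping.} Let $\sC_1$ be the category of $\cV$-modules in additive, idempotent complete $\Bbbk$-linear categories. Let $\sC_{n+1}$ be the category of $\sC_n$-modules in cocomplete $\infty$-categories and cocontinuous functors; compare \cite{Ste}. We pass to a larger universe at each step, so that each $\sC_n$ is presentably symmetric monoidal in its own universe. The unit $\one$ of $\sC_{n+1}$ is $\sC_n$. A (braided) monoidal category or 2-category is \textit{over $\cV$} if it is a (braided) algebra in $\sC_1$ or $\sC_2$.

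Let $\cB$ be a presentably monoidal category, by default one of the $\sC_n$. For an algebra $B$ in $\cB$, let $\Sigma B$ be its category of modules. This is a $\cB$-module pointed by $B$. A presentable $\cB$-module $\cM$ has hom objects $\Hom(m,m')$ in $\cB$, and we put $\Omega(\cM,m)=\End(m)$. The object $m$ is \textbf{atomic} if $\Hom(m,-)$ preserves colimits and the $\cB$-action. It is a \textbf{generator} if $\Hom(m,-)$ is conservative.

\begin{Proposition}[{\cite[Sections 4.8.4 and 4.8.5]{HA}}]\label{prop:Lurie}\leavevmode
\begin{enumerate}
\item The functor $\Sigma$ from algebras in $\cB$ to pointed $\cB$-modules is fully faithful and commutes with base change. It is monoidal if $\cB$ is braided, and symmetric monoidal if $\cB$ is symmetric.
\item Pointed morphisms $\Sigma B\to(\cM,m)$ are the same as algebra maps $B\to\End(m)$. The morphism $\Sigma\End(m)\to\cM$ is an equivalence if and only if $m$ is an atomic generator.
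\item The $\cB$-module $\Sigma B$ is dualizable, and morphisms $\Sigma B\to\Sigma B'$ are bimodules.
\end{enumerate}
\end{Proposition}

In particular, a morphism is an equivalence if it sends an atomic generator to an atomic generator and induces an equivalence on their endomorphisms.

Let $\fB$ be a presentable braided algebra in $\sC_2$, and let $U$ be the base point of $\Sigma^2\fB\in\sC_4$. Applying (1) twice gives fully faithful functors
\begin{equation}\label{eqn:Delooping}
\Sigma^2:\ \mathbf{Alg}_{\mathbb{E}_2}(\fB)\hookrightarrow\mathbf{Alg}(\Sigma\fB)\hookrightarrow(\Sigma^2\fB)_{U/}.
\end{equation}
If $A$ is sent to $t:U\to T$, then $(\Hom(U,T),t)\simeq\Sigma\,\Mod_\fB(A)$.

\medskip
\noindent\textit{Local Systems.} A \textit{finite $n$-type} is an $n$-truncated space with finitely many components and finite homotopy groups. We write $\Gamma(S,-)$ for the limit of a family over a space $S$, and $p_!\dashv p^*\dashv p_*$ for the functors attached to a map $p$. The pushforwards are computed fiberwise. A point $s$ of $S$ is also regarded as a map $*\to S$.

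For $n\ge2$ and a finite 2-type $S$, the norm map $\colim_S\to\Gamma(S,-)$ is an equivalence in $\sC_n$ \cite[Example 4.3.11]{HL}, \cite[Section 5]{Har}. The same holds in $\sC_1$ for finite 1-types, because in characteristic $0$ every equivariant object is a summand of an induced one. In these cases $\Gamma(S,-)$ preserves colimits and the $\sC_n$-action, and $p_!\simeq p_*$ for maps with such fibers. We use this freely. Put $\cO(Y)=\Fun(Y,\cV)$.

\begin{Lemma}\label{lem:Affine}
For a finite 1-type $Y$ and $n\ge1$, one has $\Sigma^n\cO(Y)\simeq\Fun(Y,\sC_n)$. In particular, $\Gamma(Y,-):\Fun(Y,\sC_n)\to\sC_n$ is conservative.
\end{Lemma}

The proof is in Appendix \ref{sec:Appendix}.

\begin{Lemma}\label{lem:Generation}
Let $c:Y\to S$ be a map from a finite 1-type to a finite 2-type which is surjective on components. Let $\cM$ be a family of presentable $\sC_n$-modules over $S$, and let $s$ be a section of $c^*\cM$ whose values are atomic generators. Then $c_!s$ is an atomic generator of $\Gamma(S,\cM)$, and
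\[\End(c_!s)\simeq\Gamma\big(Y\times_SY,\Hom(s_1,s_2)\big),\]
where $s_1,s_2$ are the pullbacks of $s$ along the two projections.
\end{Lemma}

\begin{proof}
We have $\Hom(c_!s,m)=\Gamma(Y,\Hom(s,c^*m))$. Each of $c^*$, $\Hom(s,-)$ and $\Gamma(Y,-)$ is conservative and preserves colimits and the action. For the formula, take $m=c_!s$ and compute $c^*c_!s$ fiberwise; the fibers of $c$ are finite 1-types.
\end{proof}

\noindent\textit{Fusion 2-Categories.} Call an object of $\sC_2$ \textbf{finite} if it is equivalent to $\Sigma\cN$ for a multifusion category $\cN$. The atomic objects of $\Sigma\cN$ are the dualizable $\cN$-modules. These are exactly the finite semisimple ones, since a dualizable additive idempotent complete linear category is finite semisimple \cite[Appendix A]{BDSV}. We call them the \textbf{finite objects} of $\Sigma\cN$.

The finite objects form a finite semisimple 2-category, and every finite semisimple 2-category arises in this way \cite{DR}. We identify it with its completion $\Sigma\cN$. It is a direct sum of connected components, each of which is generated by any of its non-zero finite objects.

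A multifusion 2-category is thus an algebra in $\sC_2$ which is finite, and whose finite objects are exactly its dualizable objects. For the second condition it is enough to have a finite unit and a dualizable generator $m$. Indeed, dualizable objects are then atomic, and a finite object $m\otimes_{\End(m)}M$ has the dual $M^\vee\otimes_{\End(m)}m^\vee$. In particular, the tensor product in $\sC_2$ of two multifusion 2-categories is multifusion.

\begin{Proposition}[D\'ecoppet]\label{prop:Decoppet}
Let $\fC$ be a multifusion 2-category.
\begin{enumerate}
\item Every rigid algebra $B$ in $\fC$ is separable \cite[Corollary 5.1.2]{D4}. Moreover, $\Mod_\fC(B)$ is finite \cite[Proposition 3.1.2]{D2} and $\mathbf{Bimod}_\fC(B)$ is multifusion \cite[Theorem 3.2.8]{D3}.
\item If a finite $\fC$-module $\fM$ is generated over $\fC$ by a finite object $m$, then $(\fM,m)\simeq(\Mod_\fC(B),B)$ for a rigid algebra $B$ \cite[Section 5]{D1}. Hence $\End_\fC(\fM)$ is multifusion for every finite $\fC$-module $\fM$.
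\end{enumerate}
\end{Proposition}

Here rigid algebras have finite underlying objects. The cited statements pass to completions because the free (bi)module on a finite generator is an atomic generator.

An \textbf{\'etale algebra} in a braided fusion 2-category $\fB$ is a separable, or equivalently rigid, braided algebra $A$. It is \textbf{connected} if its unit is simple in $\Hom(I,A)$. In that case $\Mod_\fB(A)$ is a fusion 2-category by the criterion above, and $\Omega\,\Mod_\fB(A)=\Hom(I,A)$. A connected \'etale algebra is \textbf{Lagrangian} if its 2-category of local modules $\Mod^{loc}_\fB(A)$ is $\mathbf{2Vect}$ \cite{DX}.

A fusion 2-category $\fC$ over $\cV$ is \textbf{strongly fusion} if $\cV\to\Omega\fC$ is an equivalence.

\begin{Proposition}[{\cite[Theorems A and B]{JFY}}]\label{prop:JFY}
Every simple object of a strongly fusion 2-category is invertible. Hence each component is a copy of $\sC_1$, freely generated by an invertible object, and the components form a finite group.
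\end{Proposition}

\noindent\textit{Equivariantization.} A symmetric fusion category over $\cV$ is \textbf{split} if it is equivalent to $\cO(Y)$ for a connected finite 1-type $Y$. Then $Y$ is its space of $\cV$-linear fiber functors, and $\cV$-linear symmetric functors $\cO(Y)\to\cO(Y')$ are the same as maps $Y'\to Y$. For $\cV=\Vect$, split means Tannakian. For $\cV=\sVect$ the condition is automatic by Deligne's theorem \cite{Del}, because a symmetric functor $\sVect\to\Rep(G,z)$ splits $\langle z\rangle$ off $G$. We call $\fB$ split if $\Omega\fB$ is split. We call a connected \'etale algebra $A$ split if the M\"uger center $\cZ_2(\Hom(I,A))$ is split.

Let $\ND$ be the space of braided fusion categories $\cA$ over $\cV$ with $\cV\simeq\cZ_2(\cA)$. They are the non-degenerate ones for $\cV=\Vect$ and the slightly degenerate ones for $\cV=\sVect$.

\begin{Proposition}[{\cite[Section 4.2]{DGNO}}]\label{prop:DGNO}
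The assignment $(Y',\cA)\mapsto\cD=\Gamma(Y',\cA)$ identifies families $\cA:Y'\to\ND$ over connected finite 1-types with braided fusion categories over $\cV$ whose M\"uger center is split. One has $\cZ_2(\cD)=\cO(Y')$.
\end{Proposition}

Two applications of Lemma \ref{lem:Generation} with $c=\mathrm{id}$ give a pointed equivalence
\begin{equation}\label{eqn:Equivariantization}
\Sigma^2\,\Gamma(Y',\cA)\simeq\Gamma(Y',\Sigma^2\cA),
\end{equation}
which also holds when $Y'$ is disconnected.

\medskip
\noindent\textit{Crossed Modules and Supercohomology.} By a \textbf{finite crossed module} we mean a map $f:Y\to X$ with connected fibers from a connected finite 1-type to a connected finite 2-type. After choosing a base point, $Y=\rB G$, the fiber is $F=\rB E$, and $f$ is equivalent to a crossed module of finite groups $\partial:E\to G$ \cite{Lod}. One has $\pi_1X=\operatorname{coker}\partial$ and $\pi_2X=\ker\partial$. Forgetting the base point amounts to allowing conjugation by $G$.

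Write $\Pic$ for the group of invertible objects. Let
\[\Lambda=\rB^2\Pic(\sC_1)\]
be the simply connected cover of $\Pic(\sC_3)$, and let $Q=\Pic(\sC_3)/\Lambda$, which is a 1-type. For $\cV=\Vect$ we have $\Lambda=\rB^4\Bbbk^\times$. For $\cV=\sVect$ the groups $\pi_2,\pi_3,\pi_4$ of $\Lambda$ are $\mathbb{Z}/2,\mathbb{Z}/2,\Bbbk^\times$, and $\Lambda$ represents supercohomology in degree $4$. A \textbf{cocycle} on $f:Y\to X$ is a $\Lambda$-torsor $\omega$ on $X$ together with a section $\tau$ of $f^*\omega$. We usually denote it by $\omega$ alone. A \textbf{trivialization} is an extension of $\tau$ to $X$.

For $\cV=\sVect$, the group $\mathbf{Aut}_{br}(\sVect)=\BZ$ acts on all of these constructions. As in \cite{DHJ}, the prefix \textit{super} means $\BZ$-equivariant. An action on a crossed module is a central element $z\in G$ with $z^2=1$ which acts trivially on $E$, and equivariant morphisms are those preserving $z$. An \textit{action of the supergroup $(K,z)$} on a slightly degenerate category is an equivariant map $\rB K\to\ND$. We define $\SH^5(E\to G)$ and $\SH^4(E\to G)$ as $\pi_0$ and $\pi_1$ of the space of equivariant cocycles.

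\section{Anomalies of Braided Fusion Categories}\label{sec:Anomalies}

In this section we show that $\Sigma^2\cA$ is invertible for $\cA$ in $\ND$, define the anomaly of a family, and study colimits of invertible objects. The first two lemmas are the counterparts, in our setting, of known properties of Witt spaces; see \cite{DNO,DHJ}.

For a fusion category $\cN$ over $\cV$, let $\cZ_\cV(\cN)$ be the centralizer of $\cV$ in $\cZ_1(\cN)$. This is the category of bimodule endomorphisms of $\cN$ in $\sC_1$, that is, $\Omega\End(\Sigma\cN)$. The functor $\cV\to\cN$ is fully faithful, since a central object lying over the unit has trivial self-braiding.

\begin{Lemma}\label{lem:Invertible}
One has $\End(\Sigma\cN)\simeq\Sigma\cZ_\cV(\cN)$, and $\Sigma\cN$ is an atomic generator of $\sC_2$. Hence $\Sigma^2\cZ_\cV(\cN)\simeq\one$. For $\cA$ in $\ND$ there is a natural equivalence $\Sigma^2\cA\otimes\Sigma^2\cA^{rev}\simeq\one$.
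\end{Lemma}

\begin{proof}
The underlying object of $\End(\Sigma\cN)$ is $\Sigma(\cN\boxtimes_\cV\cN^{op})$, and $\cN\boxtimes_\cV\cN^{op}$ is fusion. So this object is finite and connected, and it is generated by its unit $\cN$. This gives the first equivalence.

The object $\Sigma\cN$ is dualizable, hence atomic, and $\Hom(\Sigma\cN,\fM)$ is the category of $\cN$-modules in $\fM$. Suppose that $\Phi:\fM\to\fM'$ induces an equivalence on $\cN$-modules. Since $\cV$ is a direct summand of $\cN$, the space $\mathrm{Map}(m,m')$ is a natural retract of $\mathrm{Map}_\cN(m\otimes\cN,m'\otimes\cN)$. Thus $\Phi$ is fully faithful. Every object $m'$ of $\fM'$ is a retract of $m'\otimes\cN$, which lies in the image, so $\Phi$ is an equivalence. Therefore $\Sigma\cN$ is a generator.

The last statement follows from $\cA\boxtimes_\cV\cA^{rev}\simeq\cZ_\cV(\cA)$ \cite[Section 4]{DNO}.
\end{proof}

\begin{Lemma}\label{lem:Flat}
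The map $\Sigma^2:\ND\to\Pic(\sC_3)$ is trivial on fundamental groups.
\end{Lemma}

\begin{proof}
An automorphism of $\cA$ acts on the invertible object $\Sigma^2\cA$ by tensoring with some $\ell\in\Pic(\sC_2)$. We must show that $\ell\simeq\one$. The automorphism preserves the base point, so $\ell\otimes\Sigma\cA\simeq\Sigma\cA$ is finite.

By Lemma \ref{lem:Invertible}, the functor $\Hom(\Sigma\cA,-)\simeq\Sigma\cA\otimes-$ identifies $\sC_2$ with modules over the fusion 2-category $\Sigma\cZ_\cV(\cA)$. It sends $\one\oplus\ell$ to a finite module. So $\End(\one\oplus\ell)$ is multifusion by Proposition \ref{prop:Decoppet}, and its direct summand $\ell$ is finite.

Since $\Omega\End(\ell)=\cV$, the object $\ell$ is indecomposable. Hence $\ell=\Sigma\cN$ for a fusion category $\cN$ with $\cZ_\cV(\cN)=\cV$. The dimension formula for centralizers gives $\mathrm{FPdim}(\cN)^2=\mathrm{FPdim}(\cV)^2$. Thus $\cN=\cV$ and $\ell\simeq\one$.
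\end{proof}

Let $f':Y'\to X'$ be a finite crossed module and $\cA:Y'\to\ND$ a family. The induced map $Y'\to Q$ is null-homotopic by Lemma \ref{lem:Flat}, so it extends to $X'$. The space of extensions is contractible, because $Q$ is a 1-type and $f'$ is surjective on $\pi_1$.

\begin{Definition}\label{def:Anomaly}
The \textbf{anomaly} $\delta(\cA)$ is the following cocycle on $f'$. Its torsor is the pullback of $\Pic(\sC_3)\to Q$ along the extension $X'\to Q$. Its section over $Y'$ is $\Sigma^2\cA$.
\end{Definition}

A $\Lambda$-torsor $\omega$ has an associated family $\sC_3^\omega$ of free $\sC_3$-modules of rank one. The invertible objects of this family form the bundle $\omega\times_\Lambda\Pic(\sC_3)$.

\begin{Lemma}\label{lem:Trivialization}
For a cocycle $(\omega,\tau)$ on $f'$, a trivialization of $\omega+\delta(\cA)$ is the same as an invertible section $L$ of $\sC_3^\omega$ over $X'$ with an equivalence $L|_{Y'}\simeq\tau\otimes\Sigma^2\cA$. The map $X'\to Q$ induced by such an $L$ is null-homotopic.
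\end{Lemma}

\begin{proof}
Project $L$ along $\omega\times_\Lambda\Pic(\sC_3)\to Q$. The result is a point of the contractible space of extensions considered above. The part of $\omega\times_\Lambda\Pic(\sC_3)$ lying over that extension is the torsor $\omega+\delta(\cA)$.
\end{proof}

For $T$ in $\sC_3$, let $\Pt(T)$ be the space of \textbf{points} of $T$, that is, of pairs $(L,\phi)$ with $L\in\Pic(\sC_3)$ and $\phi:L\to T$. A map $Z\to\Pt(T)$ is the same as a family $L:Z\to\Pic(\sC_3)$ with a morphism $\colim_ZL\to T$.

\begin{Lemma}\label{lem:Points}
Let $Z$ be a finite 1-type and $L:Z\to\Pic(\sC_3)$ a family with presentable values. Then the tautological map $Z\to\Pt(\colim_ZL)$, $u\mapsto(L_u,u_!)$, is an inclusion.
\end{Lemma}

\begin{proof}
Points in different components of $Z$ give non-zero morphisms into different direct factors of $\colim_ZL$. So the map is injective on components.

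Fix $u$, and let $\ell_\gamma\in\Pic(\sC_2)$ be the monodromy of $L$ along $\gamma\in\pi_1(Z,u)$. As $\End(L_u)=\sC_2$, we have
\begin{equation}\label{eqn:EndOfPoint}
\End(u_!)=u^*u_!=\bigoplus_{\gamma\in\pi_1(Z,u)}\ell_\gamma .
\end{equation}
A loop at $(L_u,u_!)$ consists of $\ell\in\Pic(\sC_2)$ and an equivalence $\theta:u_!\to\ell\otimes u_!$. Composition with $\theta$ identifies $\End(u_!)$ with $\Hom(u_!,\ell\otimes u_!)=\bigoplus_\gamma\ell\otimes\ell_\gamma$. It sends the identity, which is indecomposable, to $\theta$. So $\theta$ has exactly one non-zero component $\theta_\gamma:\one\to\ell\otimes\ell_\gamma$.

A morphism with only this component is $u_!(\theta_\gamma)$ followed by the equivalence given by $\gamma$. The functor $u_!$ is conservative by \eqref{eqn:EndOfPoint}, so such a morphism is invertible if and only if $\theta_\gamma$ is. For each $\gamma$, the space of pairs $(\ell,\theta_\gamma)$ with $\theta_\gamma$ invertible is contractible. Hence the map is an equivalence on loop spaces.
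\end{proof}

\section{Braided Fusion 2-Categories from Crossed Modules}\label{sec:Presentations}

Let $(\omega,\tau)$ be a cocycle on a finite crossed module $f:Y\to X$, with groups $\partial:E\to G$. Put
\[\Loc(X,\omega)=\Gamma(X,\sC_3^\omega),\qquad U=f_!\tau,\qquad\fB(f,\omega)=\Omega^2(\Loc(X,\omega),U).\]
For $T$ in $\Loc(X,\omega)$ and $y\in Y$, write $T_y=\tau_y^{-1}\otimes T_{f(y)}\in\sC_3$. Then
\begin{equation}\label{eqn:HomFromU}
\Hom(U,T)=\Gamma(Y,T_y).
\end{equation}

\begin{Definition}
A \textbf{presentation} of a braided fusion 2-category $\fB$ over $\cV$ is a braided equivalence $\fB\simeq\fB(f,\omega)$.
\end{Definition}

\begin{Lemma}\label{lem:Presented}
There is a pointed equivalence $\Sigma^2\fB(f,\omega)\simeq(\Loc(X,\omega),U)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:Generation}, $U$ is an atomic generator and $\End(U)=\Gamma(Y\times_XY,\tau_1^{-1}\tau_2)$. The unit of this algebra is $\Delta_!\one$ for the diagonal $\Delta$. The space $Y\times_XY$ is connected because $f$ has connected fibers. So $\Delta_!\one$ is an atomic generator by the same lemma.
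\end{proof}

Under \eqref{eqn:HomFromU}, the identity of $U$ is a section $\eta$ of the family $U_y$. Therefore
\begin{equation}\label{eqn:Stalks}
\fB(f,\omega)=\Gamma(Y,\End(\eta_y)),\qquad\End(\eta_y)=\bigoplus_{e\in E}\sC_1\cdot x_e.
\end{equation}
The second formula is \eqref{eqn:EndOfPoint} for the fiber $F=\rB E$ through $y$. The invertible object $x_e$ is the monodromy of $\eta$ along the loop $e$ in $F$. To define it we trivialize $\tau$ along this loop, which is possible since $\Lambda$ is simply connected.

\begin{Theorem}\label{thm:Presentation}
Every split braided fusion 2-category $\fB$ over $\cV$ has a presentation, natural with respect to equivalences of the pair $(\cV,\fB)$.
\end{Theorem}

\begin{proof}
Write $\Omega\fB=\cO(Y)$ and $G=\pi_1(Y,y)$. The inclusion of the identity component $\Sigma\cO(Y)\to\fB$ and Lemma \ref{lem:Affine} give a pointed morphism $j:\Fun(Y,\sC_3)\to\Sigma^2\fB$. Put $P_y=j(y_!\one)$. The base point of $\Sigma^2\fB$ is then $\colim_YP_y$.

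The group $\Lambda$ acts on the space of objects $(\Sigma^2\fB)^\simeq$. Factor the map induced by $P$ as
\[Y\xrightarrow{\ f\ }X\longrightarrow(\Sigma^2\fB)^\simeq/\Lambda,\]
where $f$ has connected fibers and the second map is a covering. This factorization is unique. The second map gives a $\Lambda$-torsor $\omega$ on $X$ and a morphism
\[\Psi:\Loc(X,\omega)=\colim_X\sC_3^\omega\longrightarrow\Sigma^2\fB.\]
The lift $P$ gives a section $\tau$ over $Y$ with $\Psi(f(y)_!\tau_y)=P_y$. Hence $\Psi$ sends $f_!\tau$ to the base point. All of this is natural. It remains to show that $X$ is a finite 2-type and that $\Psi$ is an equivalence.

The fiber functor $y$ makes $\cV$ a connected \'etale algebra $R$ in $\Sigma\cO(Y)\subseteq\fB$, and $P_y=\Sigma^2R$. The fusion 2-category $\fS=\Mod_\fB(R)$ has $\Omega\fS=\cV$, so it is strongly fusion. By Proposition \ref{prop:Lurie}(3), $P_y$ is atomic and $\End(P_y)$ is the category of $\fS$-bimodules in $\Sigma\fB$. The object $P_y$ is a generator, since the base point is a colimit of copies of it.

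The free bimodule $\fS\otimes_\fB\fS$ corepresents the forgetful functor to $\sC_2$, so it is an atomic generator of $\End(P_y)$. From $R\otimes R\simeq\prod_GR$ we obtain
\[\fS\otimes_\fB\fS\simeq\bigoplus_{g\in G}\fS_g.\]
Here $\fS_g$ is $\fS$ with one action twisted by $g$; it is the monodromy of $P$ along $g$. Evaluation at the unit object therefore gives
\[\bigoplus_{g\in G}\Hom(\fS_g,\fS)\simeq\fS.\]
As a map of one-sided modules, a bimodule map $\fS_g\to\fS$ is multiplication by its value at the unit. So it is an equivalence exactly when this value is invertible. By Proposition \ref{prop:JFY}, $\Hom(\fS_g,\fS)$ is a finite sum of copies of $\sC_1$, each freely generated by an equivalence. By translation the same holds for every $\Hom(\fS_g,\fS_h)$.

By the definition of $X$, the space of paths from $g$ to $h$ in $\Omega X$ is the space of equivalences $\fS_g\simeq\fS_h$ modulo $\Omega^2\Lambda=\Pic(\sC_1)$. It is thus the finite set of components of $\Hom(\fS_g,\fS_h)$. As $G\to\pi_1X$ is surjective, $X$ is a finite 2-type.

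Finally, $\Psi$ sends the atomic generator $f(y)_!\tau_y$ to $P_y$. The endomorphisms of the former are a twisted colimit of copies of $\sC_2$ over $\Omega X$. The sum of the monodromies along all $g\in G$ is an atomic generator of this colimit, and it is sent to $\bigoplus_g\fS_g$. The hom object between the monodromies along $g$ and $h$ has one summand $\sC_1$ for each path from $g$ to $h$. By the previous paragraph it maps by an equivalence to $\Hom(\fS_g,\fS_h)$. Two applications of Proposition \ref{prop:Lurie}(2) show that $\Psi$ is an equivalence.
\end{proof}

Now let $\fB$ be any braided fusion 2-category over $\Bbbk$. Its base change $\fB_s=\fB\boxtimes\mathbf{2sVect}$ is a braided fusion 2-category over $\sVect$, so it is split. The group $\BZ$ acts on the pair $(\sVect,\fB_s)$. By naturality, the presentation just constructed is equivariant. We call any equivariant presentation of $\fB_s$ a \textbf{super presentation} of $\fB$. Its space $Y$ is the space of super fiber functors of $\Omega\fB$, so $\Omega\fB\simeq\Rep(G,z)$.

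\begin{Example}\label{exmp:Centers}
The Drinfeld center of a fusion 2-category $\fC$ is $\Omega\End(\Sigma\fC)$.
\begin{enumerate}
\item Let $\cV=\Vect$ and $\pi:\rB G\to\Lambda=\rB^4\Bbbk^\times$. Then $\Sigma\,\mathbf{2Vect}^\pi_G=\colim_{\rB G}\pi$. So $\mathscr{Z}_1(\mathbf{2Vect}^\pi_G)$ is presented by $\rB G\to*$, the trivial torsor, and the section $\tau=\pi$.
\item Let $\cD$ be any braided fusion category. Proposition \ref{prop:DGNO} writes $\cD\boxtimes\sVect=\Gamma(Y,\cA)$ for an equivariant family $\cA$. By \eqref{eqn:Equivariantization}, $\mathscr{Z}_1(\Mod(\cD))$ has the super presentation $(Y\to*,\delta(\cA))$.
\end{enumerate}
\end{Example}

\section{Connected \'Etale Algebras}\label{sec:Etale}

Fix a braided fusion 2-category $\fB$ over $\cV$ with a presentation $(f:Y\to X,\omega,\tau)$. We identify $\Sigma^2\fB$ with $\Loc(X,\omega)$ by Lemma \ref{lem:Presented}.

\begin{Definition}\label{def:Datum}
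A \textbf{condensation datum} consists of:
\begin{enumerate}
\item A finite crossed module $f':Y'\to X'$ and a commutative square
\[\begin{tikzcd}
Y'\arrow[r,"q"]\arrow[d,"f'"']&Y\arrow[d,"f"]\\
X'\arrow[r,"p"']&X
\end{tikzcd}\]
such that the induced map $c:Y'\to W:=X'\times_XY$ is a covering,
\item A family $\cA:Y'\to\ND$,
\item A trivialization of the cocycle $p^*\omega+\delta(\cA)$ on $f'$.
\end{enumerate}
\end{Definition}

If $f'$ has groups $\partial':N\to K$, then on fibers over $X'$ the map $c$ is $\rB N\to\rB E$. So $c$ is a covering exactly when $N\to E$ is injective. In that case $\pi_2X'\to\pi_2X$ is injective, and the fibers of $p$ are finite 1-types. By Lemma \ref{lem:Trivialization}, the third item is an invertible section $L$ of $\sC_3^{p^*\omega}$ with $L|_{Y'}\simeq q^*\tau\otimes\Sigma^2\cA$.

\begin{Theorem}\label{thm:Split}
The space of split connected \'etale algebras in $\fB$ is equivalent to the space of condensation data, naturally in $\cV$ and in the presentation. The algebra $A$ attached to a datum satisfies $\Sigma^2A\simeq p_!L$ and $\Hom(I,A)\simeq\Gamma(Y',\cA)$.
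\end{Theorem}

We will realize both spaces as unions of components of a single space $\mathscr{P}$, and then show that they are the same union. A point of $\mathscr{P}$ consists of a connected finite 1-type $Y'$, maps $q:Y'\to Y$ and $\cA:Y'\to\ND$, an object $T$ of $\Loc(X,\omega)$, and a family of morphisms
\[\kappa_{y'}:\Sigma^2\cA_{y'}\longrightarrow T_{q(y')},\qquad y'\in Y'.\]
Put $\cD=\Gamma(Y',\cA)$. Taking colimits and using \eqref{eqn:Equivariantization} and \eqref{eqn:HomFromU}, we obtain
\[\iota:\Sigma^2\cD\longrightarrow\Hom(U,T).\]
Let $t:U\to T$ be the image of the base point. We call the point of $\mathscr{P}$ \textbf{\'etale} if $(T,t)\simeq\Sigma^2A$ for a connected \'etale algebra $A$, and $\Omega^2\iota:\cD\to\Hom(I,A)$ is an equivalence.

\begin{Lemma}\label{lem:EtalePoints}
The space of \'etale points of $\mathscr{P}$ is equivalent to the space of split connected \'etale algebras in $\fB$.
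\end{Lemma}

\begin{proof}
Since \eqref{eqn:Delooping} is fully faithful, there is a map from the first space to the second. We compute its fiber over $A$, with $\Sigma^2A=(T,t)$. It consists of $(Y',q,\cA)$ and a map of pointed families $q_!\Sigma^2\cA\to(T_y,t_y)$ over $Y$, subject to the condition on $\Omega^2\iota$.

By \eqref{eqn:Equivariantization}, the source is $\Sigma^2(q_*\cA)$. By Lemma \ref{lem:Affine} and Proposition \ref{prop:Lurie}(2), such a map is an $\cO(Y)$-linear braided functor $\cD\to\Hom(I,A)$, which is required to be an equivalence. An $\cO(Y)$-linear structure on $\cD$ is a symmetric functor $\cO(Y)\to\cZ_2(\cD)=\cO(Y')$, and this is the same as $q$. So the fiber is the space of pairs $(Y',\cA)$ with an equivalence $\Gamma(Y',\cA)\simeq\Hom(I,A)$. It is contractible by Proposition \ref{prop:DGNO}.
\end{proof}

A \textbf{weak datum} is a tuple $(f',q,p,\cA,L)$ as above, except that $f'$ need not have connected fibers. We still require that $Y'$ is a connected finite 1-type, that $X'$ is connected, that the fibers of $p$ are finite 1-types, and that $c$ is a covering. Then $W$ is a connected finite 1-type. A weak datum gives a point of $\mathscr{P}$ with $T=p_!L$ and the tautological $\kappa$.

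For $T$ in $\Loc(X,\omega)$, let $\Pt(T)\to X$ be the space of triples $(x,L,\phi)$, where $L$ is an invertible object of $\sC_3^{\omega_x}$ and $\phi:L\to T_x$. Its fiber over $f(y)$ is $\Pt(T_y)$. A point of $\mathscr{P}$ determines a map $\kappa:Y'\to\Pt(T)$.

\begin{Lemma}\label{lem:WeakInclusion}
The map from the space of weak data to $\mathscr{P}$ is an inclusion.
\end{Lemma}

\begin{proof}
The fiber over a point of $\mathscr{P}$ is the space of factorizations $Y'\to X'\to\Pt(T)$ of $\kappa$ for which $p_!L\to T$ is an equivalence and the conditions above hold. For such a factorization, Lemma \ref{lem:Points}, applied over each point of $X$, shows that $X'\to\Pt(T)$ is an inclusion. So $X'$ must be the component containing the image of $Y'$. Thus the fiber is empty or contractible.
\end{proof}

\begin{Lemma}\label{lem:Support}
Consider a weak datum and put $\fF=\End(t)$.
\begin{enumerate}
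\item The object $t$ is an atomic generator of $\Hom(U,T)$. There is a decomposition $\fF=\bigoplus_C\fF_C$ into non-zero summands, indexed by the components $C$ of $Y'\times_WY'$. The functor $\Omega\iota$ identifies $\Sigma\cD$ with the summand of the diagonal.
\item The map $f'$ has connected fibers if and only if, for each $C$, some finite object of $\fB$ has non-zero image in $\fF_C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $L'=\tau^{-1}\otimes L$, a family $W\to\Pic(\sC_3)$. Then $\Hom(U,T)=\Gamma(W,L')$ and $c^*L'=\Sigma^2\cA$. We have $\iota=c_!$ and $t=c_!s$, where $s$ is the section of base points of $\Sigma^2\cA$. Lemma \ref{lem:Generation} shows that $t$ is an atomic generator, and gives the decomposition with
\[\fF_C=\Gamma(C,\Hom(s_1,s_2)).\]
The values of $\Hom(s_1,s_2)$ are non-zero, so $\fF_C\ne0$ by Lemma \ref{lem:Affine}. Since $c$ is a covering, the diagonal is a component. Its summand is $\End(s)=\Sigma\cD$.

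(2) The functor $\fB\to\fF$ is composition with $t$. It is obtained by applying $\Gamma(Y,-)$ to the functors $\End(\eta_y)\to\End(t_y)$. These send the object $x_e$ of \eqref{eqn:Stalks} to the monodromy of $t$ along $e$.

Let $w\in W$ lie over $y$. The fiber of $W\to X'$ through $w$ is $F=\rB E$, so $E$ acts on the finite set $c^{-1}(w)$. We have $t_w=\bigoplus_{i\in c^{-1}(w)}s_i$, and the monodromy along $e$ carries $s_i$ by an equivalence onto $s_{ei}$. A pair $(i,j)$ of elements of $c^{-1}(w)$ is a point of $Y'\times_WY'$, and every component contains such a pair.

If $j\notin Ei$, then the image of every $x_e$ has zero $(i,j)$-entry. By \eqref{eqn:Stalks}, so does the image of every object of $\fB$. If $j=ei$, then the image of the finite object $y_!x_e$ has non-zero $(i,j)$-entry, because $x_e$ is a summand of $y^*y_!x_e$. So the condition in (2) holds exactly when $E$ acts transitively on $c^{-1}(w)$. The fiber of $f'$ is the covering of $F$ defined by this $E$-set, which proves the claim.
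\end{proof}

\begin{Proposition}\label{prop:DatumToAlgebra}
Every condensation datum gives an \'etale point of $\mathscr{P}$.
\end{Proposition}

\begin{proof}
We first show that $\fF$ is finite. The composite $W\xrightarrow{L'}\Pic(\sC_3)\to Q$ factors through $X'$, so it is null-homotopic by Lemma \ref{lem:Trivialization}. Up to equivalence, parallel transport in $L'$ therefore depends only on the endpoints of a path. Any two points of $Y'$ are joined by a path in $Y'$, and transport along such a path preserves $s$. Hence every value of $\Hom(s_1,s_2)$ is equivalent to $\End(s_{y'})=\Sigma\cA_{y'}$. By Lemma \ref{lem:FixedPoints}, each $\fF_C$ is finite and connected.

Next regard $T$ as a $\Sigma\fB$-module, and consider the $\Sigma\fB$-valued hom out of $t$. Its composite with the forgetful functor $\Sigma\fB\to\sC_2$ is the $\sC_2$-valued hom. By Lemma \ref{lem:Support}(1), it is therefore conservative, cocontinuous and $\sC_2$-linear. It is also $\Sigma\fB$-linear, since $\Sigma\fB$ is generated by its unit under colimits and the $\sC_2$-action. So $\fF$ is an algebra in $\Sigma\fB$ and $(T,t)\simeq\Sigma\fF$.

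The unit of $\fF$ is finite. It generates $\fF$ over $\fB$, by Lemma \ref{lem:Support}(2) and the connectedness of the $\fF_C$. Proposition \ref{prop:Decoppet}(2) gives an equivalence of pointed $\fB$-modules $\fF\simeq\Mod_\fB(A)$ with $A$ rigid. The functor $\Sigma$ from algebras in $\fB$ to pointed $\fB$-modules is fully faithful and monoidal. So the algebra structure of $\fF$ comes from a unique braided structure on $A$. Thus $A$ is \'etale and $(T,t)\simeq\Sigma^2A$. Finally, $\Hom(I,A)=\Omega\fF\simeq\cD$ by Lemma \ref{lem:Support}(1), and in particular $A$ is connected.
\end{proof}

\begin{Proposition}\label{prop:AlgebraToDatum}
Every \'etale point of $\mathscr{P}$ comes from a condensation datum.
\end{Proposition}

\begin{proof}
Let $\fF=\Mod_\fB(A)$, so that $\Gamma(Y,T_y)=\Sigma\fF$. The functor $\iota$ is extension of scalars along the inclusion $\Sigma\cD\subseteq\fF$ of the identity component. Fix $y'\in Y'$ and put
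\[y=q(y'),\qquad K=\pi_1(Y',y'),\qquad L_0=\Sigma^2\cA_{y'},\]
\[\phi=\kappa_{y'}:L_0\to T_y,\qquad\psi=y_!\,\phi=\iota\,y'_!:L_0\to\Sigma\fF.\]

\textit{Step 1: $\psi$ is an atomic generator of $\Hom(L_0,\Sigma\fF)$, and $\End(\psi)$ is strongly fusion.}
The right adjoints of $y'_!$ and $\iota$ are evaluation at $y'$ and restriction of scalars. Both are conservative morphisms in $\sC_3$, so the same is true of the right adjoint $\psi^R$. Since $L_0$ is invertible, $\Hom(\psi,\chi)=\psi^R\chi\in\End(L_0)=\sC_2$. Hence $\psi$ is an atomic generator.

The identity component $\Sigma\cD$ is a direct summand of $\fF$ as a $\Sigma\cD$-bimodule. So the identity functor is a direct summand of $\iota^R\iota$, and by \eqref{eqn:EndOfPoint},
\begin{equation}\label{eqn:Summand}
\End(y'_!)=\bigoplus_{k\in K}\ell_k\quad\text{is a direct summand of}\quad\End(\psi)=y'^*\iota^R\iota\,y'_!.
\end{equation}
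The unit lies in $\ell_1=\sC_1$, so $\Omega\End(\psi)=\cV$.

By Proposition \ref{prop:Lurie}(3), $\psi$ is a module over the multifusion 2-category $\fF\otimes(\Sigma\cA_{y'})^{op}$. Its underlying object is the value of $\psi$ on the base point $s_{y'}$ of $L_0$. The $\Sigma\cD$-module $y'_!s_{y'}=y'_*s_{y'}$ has underlying object $\End(s_{y'})=\Sigma\cA_{y'}$, which is finite. By Proposition \ref{prop:Decoppet}(2) it is $\Mod_{\Sigma\cD}(B)$ for a rigid algebra $B$. So $\psi(s_{y'})=\Mod_\fF(B)$ is finite, and $\End(\psi)$ is multifusion by the same proposition. This proves Step 1.

\textit{Step 2: $T_y$ is the colimit of a family of its points.}
The group $G$ acts on $\cT=\Hom(L_0,T_y)$ with fixed points $\Hom(L_0,\Sigma\fF)$. The functor $y^*$ has the conservative, cocontinuous, linear right adjoint $y_*$. So $y^*\psi=\bigoplus_{g\in G}g\phi$ is an atomic generator of $\cT$. Also,
\[\End(\psi)=\bigoplus_{g\in G}\Hom(\phi,g\phi).\]
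By Step 1 and Proposition \ref{prop:JFY}, each component of $\Hom(\phi,g\phi)$ is freely generated by a morphism which becomes invertible under $y_!$. This morphism is itself invertible, since $y_!$ is conservative. Hence $\End(\phi)$ is strongly fusion, and two translates of $\phi$ are either equivalent or have zero hom objects in both directions.

Let $\phi_1,\dots,\phi_r$ represent the equivalence classes of translates. Let $Z_j$ be the quotient of the component of $\phi_j$ in $\cT^\simeq$ by $\Omega\Lambda=\rB\Pic(\sC_1)$. Its loop space is the space of invertible objects of $\End(\phi_j)$ modulo $\Pic(\sC_1)$. This is the finite group of components of $\End(\phi_j)$. So $Z=\coprod_jZ_j$ is a finite 1-type.

The part of $\Pt(T_y)$ where $L\simeq L_0$ is $\cT^\simeq/\Pic(\sC_2)$. We thus have a map $Z\to\Pt(T_y)$, and hence a morphism $\colim_ZL\to T_y$. Let $u_j\in Z_j$ be the image of $\phi_j$. After applying the equivalence $\Hom(L_0,-)$, our morphism sends the atomic generator $\bigoplus_j(u_j)_!$ to the atomic generator $\bigoplus_j\phi_j$. On endomorphisms it sends each summand in \eqref{eqn:EndOfPoint} by an equivalence onto the corresponding component of $\End(\phi_j)$. So $\colim_ZL\simeq T_y$. By Lemma \ref{lem:Points}, $Z$ is the union of those components of $\Pt(T_y)$ which contain a translate of $\phi$.

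\textit{Step 3: the datum.}
Let $X'$ be the component of $\Pt(T)$ containing the image of $Y'$, with its projection $p$ and tautological section $L$. The fiber of $p$ over $f(y)$ is the union of the $\pi_1X$-translates of the component of $\phi$ in $\Pt(T_y)$. Since $G\to\pi_1X$ is surjective, this fiber is $Z$. By Step 2, the fibers of $p$ are finite 1-types and $p_!L\to T$ is an equivalence.

By \eqref{eqn:Summand}, distinct elements of $K$ define distinct components of $\End(\psi)$. Hence $\ker(K\to G)$ injects into the group of components of $\End(\phi)$. That group is $\pi_1(Z,\phi)=\ker(\pi_1W\to G)$. Thus $K\to\pi_1W$ is injective and $c$ is a covering. We have obtained a weak datum.

Finally, $\fF=\Mod_\fB(A)$ is generated by the free modules on finite objects of $\fB$. So every $\fF_C$ receives a non-zero object from $\fB$, and $f'$ has connected fibers by Lemma \ref{lem:Support}(2).
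\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Split}]
By Lemmas \ref{lem:EtalePoints} and \ref{lem:WeakInclusion}, both spaces are unions of components of $\mathscr{P}$. They coincide by Propositions \ref{prop:DatumToAlgebra} and \ref{prop:AlgebraToDatum}. The space $\mathscr{P}$ and the two inclusions involve no choices, which gives naturality.
\end{proof}

Descent along $\Vect\to\sVect$ now removes the splitting hypotheses.

\begin{Theorem}\label{thm:Main}
Let $\fB$ be any braided fusion 2-category, with a super presentation $(\partial:E\to G,z,\omega)$. The 2-groupoid of connected \'etale algebras in $\fB$ is equivalent to the space of $\BZ$-equivariant condensation data over $\sVect$. Explicitly, such a datum consists of the following, up to conjugation by $G$:
\begin{enumerate}
\item A finite supergroup $(K,z)$ and a homomorphism $\rho:K\to G$ preserving $z$,
\item A $\rho(K)$-stable subgroup $N$ of $E$ and a $K$-equivariant homomorphism $\partial':N\to K$ with $\rho\,\partial'=\partial|_N$,
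\item A slightly degenerate braided fusion category $\cA$ with an action of $(K,z)$,
\item A trivialization of the equivariant cocycle $\rho^*\omega+\delta(\cA)$.
\end{enumerate}
Given the first three items, the last exists if and only if the class of this cocycle in $\SH^5(N\to K)$ vanishes. Its homotopy classes then form a torsor over $\SH^4(N\to K)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:Descent}, the assignment $A\mapsto A_s=A\boxtimes\sVect$ identifies braided algebras in $\fB$ with the $\BZ$-fixed points among braided algebras in $\fB_s$.

The underlying object of $A_s$ in $\fB$ is $A\oplus A$, so $A$ is finite if and only if $A_s$ is. In that case the multiplication of $A$ has a right adjoint, and rigidity means that the canonical lax bimodule structure on this adjoint is invertible. This can be checked after base change. Connectedness can also be checked there, since $\Hom(I,A_s)=\Hom(I,A)\boxtimes\sVect$. Over $\sVect$ every connected \'etale algebra is split. The first statement follows by taking fixed points in Theorem \ref{thm:Split}.

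An equivariant square as in Definition \ref{def:Datum} is a morphism of crossed modules from $N\to K$ to $E\to G$ which preserves $z$ and is injective on $N$. This is the content of the first two items. Indeed, the Peiffer identity for $\partial'$ and the triviality of the action of $z$ on $N$ follow from the same properties of $E$. The remaining statements follow from the definitions of supergroup actions and of $\SH^4$ and $\SH^5$.
\end{proof}

\section{Application to Lagrangian Algebras and Drinfeld Centers}\label{sec:Lagrangian}

Write $\mathbf{2}\cV$ for the 2-category of finite objects of $\sC_1$.

\begin{Theorem}\label{thm:Local}
In the situation of Theorem \ref{thm:Split}, the local modules over $A$ are the dualizable objects of
\[\Omega\End(p_!L)\simeq\Gamma(X',\mathfrak{G}).\]
Here $\mathfrak{G}$ is a family of strongly fusion 2-categories whose group of components is $\pi_2(X,X')$. In particular, $\Fun(X',\mathbf{2}\cV)$ is a direct summand of $\Mod^{loc}_\fB(A)$, and $\Omega\,\Mod^{loc}_\fB(A)\simeq\Rep(K/\partial'N)\boxtimes\cV$.
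\end{Theorem}

\begin{proof}
Put $\fF=\Mod_\fB(A)$ and $T=p_!L$. By \cite[Theorem 4.4.5]{Xu2}, the local modules form the braided centralizer of $\fB\to\mathscr{Z}_1(\fF)$. Its objects are those endomorphisms of $\fF$, as a bimodule over itself in $\Sigma\fB$, whose underlying object of $\fF$ is finite. Such an endomorphism is dualizable exactly when its underlying object is. By Proposition \ref{prop:Lurie}(3), the local modules are therefore the dualizable objects of $\Omega\End(T)$.

We have $\End(T)=\Gamma(X',\Hom(L,p^*T))$, and the identity corresponds to the tautological section $u\mapsto u_!$. Hence $\Omega\End(T)=\Gamma(X',\mathfrak{G})$ with $\mathfrak{G}_u=\End(u_!)$. By \eqref{eqn:EndOfPoint} and Lemma \ref{lem:Trivialization}, $\mathfrak{G}_u$ is a sum of copies of $\sC_1$ generated by invertible objects. They are indexed by the fundamental group of the fiber of $p$, which is $\pi_2(X,X')$. A section is dualizable if and only if its values are. The identity components form the constant subfamily $\sC_1$, which gives the last statements.
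\end{proof}

We will use the following observation twice. If $S$ is a connected finite 2-type, then
\begin{equation}\label{eqn:Detect}
\Fun(S,\mathbf{2}\cV)\simeq\mathbf{2}\cV\quad\text{only if $S$ is contractible.}
\end{equation}
Indeed, the endomorphisms of the unit are $\Rep(\pi_1S)\boxtimes\cV$, so $\pi_1S$ is trivial. Each character of $\pi_2S$ then defines a non-zero object, and distinct characters give objects in distinct components. So $\pi_2S$ is trivial as well.

From now on $\fB$ is any braided fusion 2-category, with a super presentation.

\begin{Corollary}\label{cor:Lagrangian}
A connected \'etale algebra in $\fB$ is Lagrangian if and only if $\partial$ is injective and $\partial'$ is bijective.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:Descent}, $A$ is Lagrangian if and only if the local modules over $A_s$ form $\mathbf{2sVect}$. By Theorem \ref{thm:Local} and \eqref{eqn:Detect}, this forces $X'$ to be contractible, which means that $\partial'$ is bijective. If $X'$ is contractible, the local modules form a strongly fusion 2-category with group of components $\pi_2X=\ker\partial$.
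\end{proof}

\begin{Example}\label{exmp:DW}
Take $\fB=\mathscr{Z}_1(\mathbf{2Vect}^\pi_G)$, so that $\partial$ is the identity of $G$. In the second item of Theorem \ref{thm:Main}, $N$ is then a normal subgroup of $K$ on which $\rho$ is injective, and $X'=\rB(K/N)$.

For algebras with $\cZ_2(\Hom(I,A))$ Tannakian, we may use Theorem \ref{thm:Split} with $\cV=\Vect$. Then $\cA$ is a non-degenerate braided fusion category with a $K$-action. By Lemma \ref{lem:Flat}, the induced action on $\Sigma^2\cA$ is given by a 4-cocycle $\alpha$ on $K$. The trivialization is given by a 4-cocycle $\pi'$ on $K/N$ and a 3-cochain $\mu$ on $K$ with
\[\mathrm{d}\mu=\rho^*\pi+\alpha-\pi'|_K.\]
Theorem \ref{thm:Local} and Example \ref{exmp:Centers}(1) give
\[\Mod^{loc}_\fB(A)\simeq\mathscr{Z}_1(\mathbf{2Vect}^{\pi'}_{K/N}).\]
In Theorem \ref{thm:Xu} one has $H=\rho(K)$ and $\mathcal{C}=\cA^{\ker\rho}$. For $\pi=0$, $K=G$ and $\cA=\Vect$, the trivializations form the relative group $\mathrm{H}^4(\rB(G/N),\rB G;\Bbbk^\times)$. Its long exact sequence has the same terms as the exact sequence found in \cite{Wen}.
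\end{Example}

Recall that $\fB$ is \textit{non-degenerate} if its sylleptic center is $\mathbf{2Vect}$.

\begin{Lemma}\label{lem:Nondegenerate}
$\fB$ is non-degenerate if and only if $\partial$ is bijective.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:Descent} we may work over $\sVect$. The sylleptic center is the $\mathbb{E}_2$-center, so it consists of the dualizable objects of $\Omega^2\End(\Loc(X,\omega))$. As in the proof of Theorem \ref{thm:Local}, this is $\Gamma(X,\Omega\End(x_!))$, and $\Omega\End(x_!)=\bigoplus_{\pi_2X}\sC_1$. It is trivial if $X$ is contractible. In general the sylleptic center has $\Fun(X,\mathbf{2}\cV)$ as a direct summand, so the converse follows from \eqref{eqn:Detect}.
\end{proof}

Suppose that $\partial$ is injective and $z\in\partial E$. Then $\mathrm{id}:\langle z\rangle\to\langle z\rangle$ is a crossed submodule of $E\to G$. We let $\varsigma\in\SH^5(\langle z\rangle\to\langle z\rangle)$ be the class of the restriction of $\omega$. If $z=1$, this group is zero.

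\begin{Lemma}\label{lem:JFR}
For every equivariant family $\cA:\rB\langle z\rangle\to\ND$, the class of $\delta(\cA)$ in $\SH^5(\langle z\rangle\to\langle z\rangle)$ vanishes.
\end{Lemma}

\begin{proof}
We may assume $z\ne1$. Then $\rB\langle z\rangle$ is a free $\BZ$-orbit, so the family amounts to one slightly degenerate category $\cA$. The torsor $\delta(\cA)$ is the fiber of $\Pic(\sC_3)\to Q$ over a fixed point of $Q$. An equivariant section over the free orbit is just a point of this torsor, and is unique up to homotopy since $\Lambda$ is connected. So it suffices to find a fixed point of the torsor.

Since $Q$ is a 1-type and $\rB^2\mathbb{Z}/2$ is simply connected, the map from the fixed points of $Q$ to $Q$ is an inclusion. It therefore suffices to find a fixed point of $\Pic(\sC_3)$ in the component of $\Sigma^2\cA$.

By the theorem of Johnson-Freyd and Reutter \cite{JFR}, $\cA$ embeds into a non-degenerate braided fusion category $\cM$ as the centralizer of $\sVect$. Regard $\cM$ as a fusion category over $\cV=\sVect$. Then $\cZ_\cV(\cM)\simeq\cA\boxtimes\cM^{rev}$. Lemma \ref{lem:Invertible} gives $\Sigma^2\cA\simeq\Sigma^2(\cM\boxtimes\sVect)$. The right hand side is a fixed point, because it is obtained by base change from $\Vect$.
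\end{proof}

\begin{Theorem}\label{thm:Centers}
Let $\fB$ be a braided fusion 2-category, with any super presentation.
\begin{enumerate}
\item $\fB$ contains a Lagrangian algebra if and only if $\partial$ is injective, $z\in\partial E$ and $\varsigma=0$.
\item $\fB$ is the Drinfeld center of a fusion 2-category if and only if it is non-degenerate and $\varsigma=0$. In that case $\fB\simeq\mathscr{Z}_1(\Mod_\fB(A))$ for every Lagrangian algebra $A$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Consider the datum of a Lagrangian algebra. By Corollary \ref{cor:Lagrangian}, $\partial$ is injective and $\partial'$ is bijective. So $\rho=\partial\circ(\partial')^{-1}$ identifies $K$ with a subgroup of $\partial E$ containing $z$. Restricting the trivialization to $\langle z\rangle\to\langle z\rangle$ gives $\varsigma+[\delta(\cA)]=0$. Thus $\varsigma=0$ by Lemma \ref{lem:JFR}.

Conversely, suppose the three conditions hold. Take $K=\langle z\rangle$, $N=\partial^{-1}\langle z\rangle$, the constant family $\cA=\sVect$, and a trivialization of the restriction of $\omega$. This datum is Lagrangian by Corollary \ref{cor:Lagrangian}.

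(2) Suppose $\fB$ is a Drinfeld center. Every fusion 2-category is Morita equivalent to a connected one, and the center is a Morita invariant \cite{D4}. So $\fB\simeq\mathscr{Z}_1(\Mod(\cD))$ for a braided fusion category $\cD$. It has the super presentation $(Y\to*,\delta(\cA))$ of Example \ref{exmp:Centers}(2), hence is non-degenerate by Lemma \ref{lem:Nondegenerate}. The identity square, the family $\cA^{rev}$ and the equivalence of Lemma \ref{lem:Invertible} form a Lagrangian datum. Applying (1) to the given presentation, we obtain $\varsigma=0$.

Conversely, suppose $\fB$ is non-degenerate and $\varsigma=0$. By Lemma \ref{lem:Nondegenerate} and (1) it contains a Lagrangian algebra. Let $A$ be any such algebra, and put $\fF=\Mod_\fB(A)$. Both $X$ and $X'$ are contractible. Forgetting equivariance, we have $\Sigma^2\fB_s\simeq\sC_3$. In it, $U$ is atomic, hence dualizable, and $T=L$ is invertible. So the action of $\End(U)$ on $\Hom(U,T)=U^\vee\otimes T$ identifies $\End(U)^{op}$ with $\End(\Hom(U,T))=\End(\Sigma\fF_s)$. Applying $\Omega$, we see that the canonical braided functor $\fB\to\mathscr{Z}_1(\fF)$ is an equivalence after base change. It is an equivalence by Lemma \ref{lem:Descent}.
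\end{proof}

\begin{Remark}
Let $\fB$ be non-degenerate with $z\ne1$. The datum with $K=\langle z\rangle$, $N=1$ and $\cA=\sVect$ condenses the maximal Tannakian subcategory of $\Omega\fB$. By Theorem \ref{thm:Local}, its local modules have the super presentation $(\rB\langle z\rangle\to*,\varsigma)$. They form a non-degenerate braided fusion 2-category whose unit has endomorphisms $\sVect$. There are exactly two of these \cite{JF2,JFR}. By Example \ref{exmp:Centers}(2) and Theorem \ref{thm:Centers}, we obtain $\mathscr{Z}_1(\mathbf{2sVect})$ if $\varsigma=0$ and the other one if $\varsigma\ne0$. So $\varsigma$ is the invariant denoted by the same letter in \cite{DY}.
\end{Remark}

\appendix

\section{Local Systems of Higher Categories}\label{sec:Appendix}

Lemma \ref{lem:Affine} is an iterated form, for finite groups, of 1-affineness in the sense of Gaitsgory \cite{Gai}.

\begin{proof}[Proof of Lemma \ref{lem:Affine}]
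We may assume $Y=\rB G$, with base point $y$. Let $O_n=\Gamma(Y,\one)\in\sC_n$, so that $O_1=\cO(Y)$ and $O_{n+1}=\Fun(Y,\sC_n)$. We prove by induction that $\Sigma O_n\to O_{n+1}$ is an equivalence.

The constant family is atomic, so this functor is fully faithful, with right adjoint $\Gamma(Y,-)$. The object $y_!\one=y_*\one$ generates $O_{n+1}$, so it suffices to show that the counit is invertible on it. The value of this counit at $y$ is the canonical map
\[\epsilon_n:\one\otimes_{O_n}\one\longrightarrow\prod_G\one.\]
For $n=1$, the $O_1$-module $\cV$ is the category of modules over the separable algebra $\Bbbk^G$ in $O_1$. The source of $\epsilon_1$ is then the category of $\Bbbk^G$-modules in $\cV$, and $\epsilon_1$ is an equivalence. If $\epsilon_n$ is an equivalence, then $O_{n+1}=\Sigma O_n$. Since $\Sigma$ preserves relative tensor products and finite products of commutative algebras, $\epsilon_{n+1}=\Sigma\epsilon_n$ is an equivalence too.
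\end{proof}

\begin{Lemma}\label{lem:FixedPoints}
Let $H$ be a finite group and $\fM$ a family of connected finite objects of $\sC_2$ over $\rB H$. Then $\Gamma(\rB H,\fM)$ is finite and connected.
\end{Lemma}

\begin{proof}
Let $b$ be the base point and $m$ a simple finite object of $\fM_b$. By Lemma \ref{lem:Generation}, $b_!m$ is an atomic generator and $\End(b_!m)=\bigoplus_{h\in H}\Hom(m,hm)$. Equivalences preserve finite objects, so this category is finite semisimple. Its unit $\mathrm{id}_m$ is simple. Every object is a sum of 1-morphisms $b_!m\to b_!hm\simeq b_!m$ induced by 1-morphisms $m\to hm$, and these have both adjoints. So $\End(b_!m)$ is a fusion category.
\end{proof}

\begin{Lemma}\label{lem:Descent}
Let $\fM$ be a presentable object of $\sC_2$ for $\cV=\Vect$, and let $\fM_s$ be the category of $\sVect$-modules in $\fM$. The natural functor from $\fM$ to the $\BZ$-fixed points of $\fM_s$ is an equivalence, and it is braided if $\fM$ is. Base change is conservative and commutes with centers and centralizers.
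\end{Lemma}

\begin{proof}
The endofunctor $-\otimes\sVect$ of $\fM$ is $m\mapsto m\oplus m$. So $\fM\to\fM_s$ is conservative and preserves limits, hence is comonadic. By \cite[Section 4.7.5]{HA}, $\fM$ is the totalization of the categories of modules over the tensor powers $\sVect^{\boxtimes(k+1)}$.

The space of symmetric endofunctors of $\sVect$ is $\BZ$. By Tannaka duality, the natural map of cosimplicial algebras
\[\sVect^{\boxtimes(k+1)}\longrightarrow\Fun\big((\BZ)^k,\sVect\big)\]
is therefore an equivalence. By Lemma \ref{lem:Affine}, the modules in $\fM$ over the right hand side form $\Fun((\BZ)^k,\fM_s)$. The totalization of these categories is the category of fixed points. All functors involved are braided if $\fM$ is.

Conservativity follows from the equivalence just proved. Finally, base change is tensoring with the dualizable object $\Sigma\,\sVect$, so it preserves limits and hom objects. Centers and centralizers are limits of hom objects.
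\end{proof}

\end{document}
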